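\documentclass[12pt, a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent\emph{Proof.}}{\hfill$\square$\medskip}

\newcommand{\D}{\Delta}
\newcommand{\R}{\mathbb{R}}

\title{A Short Proof of the Prescribed Volume Theorems for Conformally Invariant Equations in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hyder and Wei that the equation
$$\D^3u=-u^{-3}\quad\text{in }\R^3,\quad u>0,$$
has radial solutions of every volume $\int_{\R^3}u^{-2}dx\in(0,\infty)$. For each $a\in\R$, the solution with the same initial data as $P_a=1+(|x|^2-a)^2$ stays between $P_a/2$ and $P_a$, and this one family takes all volumes. The same integral formula also yields their result that the volumes of radial solutions to $\D^2u=-u^{-7}$ fill a bounded interval $(0,\Lambda^*]$.
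\end{abstract}

\section{Introduction to the problem}

This note concerns smooth radial solutions of
\begin{equation}\label{eq-main}
\D^mu=-u^{-q}\quad\text{in }\R^3,\quad u>0,\qquad q:=\frac{2m+3}{2m-3},
\end{equation}
for $m=2$ and $m=3$. The equation says that the metric $u^{\frac4{3-2m}}|dx|^2$ has constant $Q$-curvature of order $2m$. This metric has volume
$$\Lambda_u:=\int_{\R^3}u^{\frac{6}{3-2m}}dx.$$
Both \eqref{eq-main} and $\Lambda_u$ are preserved by the scalings $u(x)\mapsto\lambda^{\frac{3-2m}{2}}u(\lambda x)$, $\lambda>0$.

For $m=2$ the round sphere provides the solution
$$U_0(r)=\sqrt{c+r^2},\qquad c=15^{-1/2}.$$
Indeed, differentiation gives $\D U_0=2U_0^{-1}+cU_0^{-3}$ and $\D^2U_0=-15c^2U_0^{-7}$. McKenna and Reichel \cite{MR} showed that $U_0$ is the smallest of the entire radial solutions taking the value $U_0(0)$ at the origin. For both values of $m$, infinitely many radial solutions comparable to $1+r^{2m-2}$ are given by a fixed point argument of Kusano, Naito and Swanson \cite{KNS}; see also \cite[Section 2.1]{NNPY}.

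The possible volumes were determined by Hyder and Wei \cite{HW}, whose two theorems we reprove. For $m=2$ the volume is bounded.

\begin{theorem}[\cite{HW}]\label{thm-4}
The volumes $\Lambda_u=\int_{\R^3}u^{-6}dx$ of the positive radial solutions to
$$\D^2u=-u^{-7}\quad\text{in }\R^3$$
form exactly the interval $(0,\Lambda^*]$, where $\Lambda^*:=\int_{\R^3}U_0^{-6}dx$. The only such solutions with volume $\Lambda^*$ are the scalings of $U_0$.
\end{theorem}

For $m=3$ there is no restriction.

\begin{theorem}[\cite{HW}]\label{thm-6}
Each $\Lambda\in(0,\infty)$ is the volume $\int_{\R^3}u^{-2}dx$ of some positive radial solution to
$$\D^3u=-u^{-3}\quad\text{in }\R^3.$$
\end{theorem}

Most of the work in \cite{HW} goes into Theorem \ref{thm-6}, and we are not aware of another proof of it. There one first finds a range of initial data giving entire solutions, and lowers $\D u(0)$ to the threshold of global existence. A limiting argument shows that the threshold solution is entire, and a perturbation argument shows that it has $\D^2u(\infty)=0$. An analysis of two cases then shows that its volume diverges as $u(0)\to\infty$. Small volumes come from a second family.

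We replace all these steps by one estimate. The triharmonic polynomials
\begin{equation}\label{Pa}
P_a(r):=1+(r^2-a)^2,\qquad a\in\R,
\end{equation}
already have every volume $\int_{\R^3}P_a^{-2}dx\in(0,\infty)$. They also satisfy $(r-s)^4\le P_a(r)P_a(s)$ for $r,s\geq0$, and this keeps the solution with the initial data of $P_a$ within a factor $2$ of $P_a$, for all $a$ at once. The argument uses no threshold solution, no comparison between solutions, and no information on the sign or the limit of $\D^2u$.

Related ideas have been used for the Liouville equation $(-\D)^{n/2}u=(n-1)!\,e^{nu}$ in $\R^n$, for which solutions of large volume were found in \cite{M,HY,H}. In particular, Huang and Ye \cite{HY} compare a radial solution with the polyharmonic polynomial having the same initial data, and the quartic $|x|^4-2|x|^2$ appears in the constructions of \cite{H,HM}. Gaining volume from a thin shell of large radius, as $P_a$ does for large $a$, is also the idea of the second case in \cite{HW}. Our contribution is the choice of the family \eqref{Pa} and the uniform bound of Lemma \ref{trap}. The proof of Theorem \ref{thm-4} is the comparison argument of \cite{MR,HW} in integral form. We normalize $u(0)$, as in \cite{MR}, so the positivity of $\D u$ quoted in \cite{HW} is not needed.

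\medskip

\noindent\textbf{Notations} Radial functions on $\R^3$ are identified with functions of $r=|x|$, and $t_+:=\max\{t,0\}$. A solution is \emph{entire} if it is defined and positive on all of $\R^3$.

\section{Proof of the theorems}

We first record the standard local theory of the radial initial value problem. Let $m\ge2$, let $P$ be an even polynomial in $r$ of degree at most $2m-2$ with $P(0)>0$, and consider
\begin{equation}\label{ivp}
\D^mu=-u^{-q},\qquad \D^ju(0)=\D^jP(0)\quad\text{for }0\le j\le m-1.
\end{equation}

\begin{lemma}\label{local}
Problem \eqref{ivp} has a unique positive smooth radial solution on a maximal interval $[0,R)$. It depends continuously on $P$, uniformly on compact subsets of $[0,R)$, and $R=\infty$ unless $\inf_{[0,R)}u=0$. Moreover,
\begin{equation}\label{volterra}
u(r)=P(r)-\frac1{(2m-1)!}\int_0^r\frac{(r-s)^{2m-1}}{r}\,\frac{s\,ds}{u^q(s)}\quad\text{for }0<r<R.
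\end{equation}
\end{lemma}

\begin{proof}
For radial $w$ we have $r\D w=(rw)''$. Thus, for continuous radial $f$, the unique radial $C^2$ solution to $\D w=f$, $w(0)=0$, is obtained by integrating $rf$ twice from $0$ and dividing by $r$. Since $\D^mP=0$, applying this $m$ times to $u-P$ shows that \eqref{ivp} is equivalent to the Volterra equation \eqref{volterra} for a positive continuous function $u$. Smoothness follows from elliptic regularity.

The kernel $s(r-s)^{2m-1}/r$ extends continuously to $\{0\le s\le r\}$. If $u^{-q}$ is replaced by the globally Lipschitz function $\max\{u,\delta\}^{-q}$, with $\delta>0$, then Picard iteration and Gronwall's inequality give a unique solution on $[0,\infty)$, depending continuously on $P$. It solves \eqref{volterra} as long as it stays above $\delta$. As $\delta$ is arbitrary, the remaining assertions follow.
\end{proof}

We call $u$ the \emph{solution with data $P$}.

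\medskip

\noindent{\bf\emph{Proof of Theorem \ref{thm-4}}}
Let $m=2$. For $b\in\R$ let $v_b$ be the solution with data $U_0(0)+(\frac16\D U_0(0)+b)r^2$, so that $v_0=U_0$. Any entire radial solution can be scaled to take the value $U_0(0)$ at the origin, and it is then one of the $v_b$. By \eqref{volterra},
\begin{equation}\label{difference}
v_b(r)-U_0(r)=br^2+\frac16\int_0^r\frac{(r-s)^3}{r}\left(\frac1{U_0^7(s)}-\frac1{v_b^7(s)}\right)s\,ds.
\end{equation}
Let $b\ne0$. The integral is $O(r^4)$ as $r\to0$, so $v_b-U_0$ has the sign of $b$ for small $r>0$. If it has this sign on $(0,r)$, then so does the integral in \eqref{difference}. Hence $v_b-U_0$ has no first positive zero, and on the whole interval of existence
$$v_b\le U_0+br^2\quad\text{if }b<0,\qquad v_b\ge U_0+br^2\quad\text{if }b>0.$$

If $b<0$, then $U_0+br^2$ is negative for large $r$, so $v_b$ is not entire. If $b>0$, then $v_b$ is entire by Lemma \ref{local}, and $0<\Lambda_{v_b}<\Lambda^*$. By dominated convergence, with majorant $U_0^{-6}$, the volume $\Lambda_{v_b}$ is continuous in $b\in[0,\infty)$ and tends to $0$ as $b\to\infty$. Its range is therefore $(0,\Lambda^*]$, and it equals $\Lambda^*$ only at $b=0$.
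\hfill$\square$

\bigskip

Theorem \ref{thm-6} rests on the next lemma, in which $m=q=3$.

\begin{lemma}\label{trap}
For every $a\in\R$ the solution $u_a$ with data $P_a(r)=1+(r^2-a)^2$ is entire, and
$$\tfrac12P_a\le u_a\le P_a\quad\text{on }[0,\infty).$$
\end{lemma}

\begin{proof}
Let $0\le s\le r$ with $r>0$, and put $\xi=r^2-a$, $\eta=s^2-a$. Since $(r-s)^2\le r^2-s^2=\xi-\eta$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{key}
\frac{(r-s)^5}{r}\le(r-s)^4\le(\xi-\eta)^2\le(1+\xi^2)(1+\eta^2)=P_a(r)P_a(s).
\end{equation}

The bound $u_a\le P_a$ is immediate from \eqref{volterra}. Suppose that the lower bound fails somewhere in the interval of existence. As $u_a(0)=P_a(0)$, there is a first $r>0$ with $u_a(r)=\frac12P_a(r)$. On $[0,r]$ we have $u_a^{-3}\le8P_a^{-3}$. Using \eqref{volterra}, \eqref{key} and the substitution $t=s^2-a$, we find
$$\frac12=\frac{P_a(r)-u_a(r)}{P_a(r)}\le\frac8{5!}\int_0^r\frac{s\,ds}{P_a^2(s)}\le\frac1{30}\int_{\R}\frac{dt}{(1+t^2)^2}=\frac{\pi}{60},$$
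which is false. Thus $u_a\ge\frac12P_a\ge\frac12$ wherever $u_a$ is defined, and $u_a$ is entire by Lemma \ref{local}.
\end{proof}

\noindent{\bf\emph{Proof of Theorem \ref{thm-6}}}
By Lemma \ref{trap} we have $W(a)\le\Lambda_{u_a}\le4W(a)$, where, with $t=r^2-a$,
$$W(a):=4\pi\int_0^\infty\frac{r^2\,dr}{P_a^2(r)}=2\pi\int_\R\frac{\sqrt{(t+a)_+}}{(1+t^2)^2}\,dt.$$
The last integral tends to $0$ as $a\to-\infty$ by dominated convergence, and to $\infty$ as $a\to+\infty$ by monotone convergence. Hence $\Lambda_{u_a}$ has the same two limits.

For each $x$, the value $u_a(x)$ is continuous in $a$ by Lemma \ref{local}. Given $A\in\R$, for all $a\le A$ we have
$$u_a^{-2}(x)\le4\left(1+(|x|^2-A)_+^2\right)^{-2},$$
and the right-hand side is integrable on $\R^3$. So $a\mapsto\Lambda_{u_a}$ is continuous on $\R$, and by the intermediate value theorem it takes every value in $(0,\infty)$.
\hfill$\square$

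\bigskip

\noindent\textbf{Remark} The same proof gives radial solutions to \eqref{eq-main} of every volume for each odd $m=2k+1\ge3$. Take the solution with data $P_a^k$. By \eqref{key},
$$\frac{(r-s)^{2m-1}}{r}\le(r-s)^{4k}\le P_a^k(r)P_a^k(s).$$
Here $q\le3$ and $\gamma:=k(q-1)=\frac{3m-3}{2m-3}>\frac32$, so the constant $\pi/60$ in the proof of Lemma \ref{trap} becomes
$$\frac{2^{q-1}}{(2m-1)!}\int_\R\frac{dt}{(1+t^2)^\gamma}\le\frac\pi{30}<\frac12.$$
The solution is therefore entire, and its volume density $u^{1-q}$ lies between $P_a^{-\gamma}$ and $4P_a^{-\gamma}$. One concludes as above, with $P_a^{-\gamma}$ in place of $P_a^{-2}$.

\end{document}
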